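\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Universal Perfect State Transfer in Oriented Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oriented graph with Hermitian adjacency matrix $H$ has universal perfect state transfer if the quantum walk $\exp(-\ii tH)$ carries each vertex to each other vertex, up to a phase. Acuaviva et al.\ \cite{ACE} proved that this happens only for orientations of $K_2$ and $K_3$. They bound the number of vertices by eleven, and then eliminate the orders from four to eleven by computation. We give a short, self-contained proof with no enumeration. It has two steps:
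\begin{itemize}
\item A parity argument at a single vertex shows that any two eigenvalues of such a graph differ by at least $\sqrt3$.
\item Eigenvalues this far apart require at least $\frac{n+1}{4}\binom n2$ edges on $n$ vertices, so $n\le 3$.
\end{itemize}
\end{abstract}

\section{Introduction}

A graph with Hermitian adjacency matrix $H$ determines a continuous-time quantum walk $U(t)=e^{-\ii tH}$. Following Bose \cite{Bose}, one may view this walk as a channel in a network of spins. The channel is lossless from vertex $a$ to vertex $b$ when $U(t)$ maps the state at $a$ to the state at $b$ at some time, and this is known as {\em perfect state transfer}.

When $H$ is real, a vertex has at most one partner for perfect state transfer (see Kay \cite{Kay}). Cameron et al.\ \cite{USTG} noticed that oriented graphs behave differently. In the oriented triangle, each vertex is sent to each of the others, a property they named {\em universal} perfect state transfer. Arbitrary complex weights allow infinitely many examples (see Connelly et al.\ \cite{UPST}), but the edge and the triangle were conjectured to be the only ones among oriented graphs.

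Acuaviva et al.\ \cite[Section~3.1]{ACE} proved this conjecture by studying the smallest gap $\sigma$ between two eigenvalues. A trace computation gives $\sigma^2\le 12/(n+1)$ for a graph on $n$ vertices, and a theorem of Godsil and Lato \cite{GL} gives $\sigma^2\ge1$. This leaves the orders $4\le n\le 11$. They treat $n=4,5$ by exhaustive search. For the larger orders, they list ten possible pairs of order and valency, reduce these to three candidate spectra, and exclude each candidate by computing a characteristic polynomial modulo $2$. We are not aware of any other proof.

In this note, we keep their trace computation and improve the lower bound to $\sigma^2\ge3$. The triangle attains this bound, and no exceptional orders remain. The idea is to write $\ii\sigma$ as a sum of an even number of unimodular elements of $\QQ(\ii\sigma)$, and to observe that no such sum exists when $\sigma^2$ is $1$ or $2$. Besides linear algebra, we use only that the algebraic integers form a ring whose rational elements are the integers.

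The argument adapts two classical ideas. Petersdorf and Sachs \cite{PS} read the eigenvalue equation at one vertex to show that a simple eigenvalue of a vertex-transitive graph is an integer with the same parity as the valency (see Godsil and McKay \cite{GM} for walk-regular graphs). Their eigenvectors have entries $\pm1$. Ours have complex entries, and we handle them with the parity count by which Woodall \cite{Woodall} two-coloured the unit distance graph of the rational plane. Related arithmetic occurs in recent work of Song, who uses imaginary quadratic fields to restrict transfer times \cite{SongMixed}, and who shows that if the eigenvalues of an oriented circulant lie in $\ZZ$ or in $\ZZ\sqrt2$, then their coefficients are even \cite{SongCirc}.

\section{Preliminary}

Throughout, $X$ is an oriented graph with $n\ge2$ vertices and $m$ edges. Its skew adjacency matrix $A$ has $A_{a,b}=1$ and $A_{b,a}=-1$ for each arc from $a$ to $b$, and zeros elsewhere. By the eigenvalues and eigenvectors of $X$, we mean those of the Hermitian matrix $H=\ii A$. Note that
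\begin{equation}
\label{Eqn:Traces}
\Tr(H)=0 \quad\text{and}\quad \Tr(H^2)=2m.
\end{equation}

Let $e_a$ be the standard basis vector of the vertex $a$. There is {\em perfect state transfer} from $a$ to $b$ if $U(\tau)e_a=\alpha e_b$ for some time $\tau>0$ and some $\alpha$ with $|\alpha|=1$. (Allowing negative times makes no difference; see Remark~\ref{Rem:Final}.) Since $U(t)=e^{-\ii tH}=e^{tA}$ is real, we have $\alpha=\pm1$. When $b=a$, the vertex $a$ is called {\em periodic}. Perfect state transfer is {\em universal} if it occurs for every ordered pair of distinct vertices.

A vector is {\em flat} if all of its entries have the same modulus. The following facts are due to Cameron et al.\ \cite{USTG} and Godsil and Lato \cite{GL}. We include a proof.

\begin{lemma}
\label{Lem:Flat}
If $X$ has universal perfect state transfer, then
\begin{enumerate}
\item[(i)] every eigenvector is flat,
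\item[(ii)] every eigenvalue is simple, and
\item[(iii)] the ratio of any two nonzero eigenvalues is rational.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be an eigenvector with eigenvalue $\theta$. Multiplying $U(\tau)e_a=\pm e_b$ on the left by $v^*$ gives
\begin{equation}
\label{Eqn:Entry}
e^{-\ii\tau\theta}\,\overline{v_a}=\pm\overline{v_b}.
\end{equation}
Thus $|v_a|=|v_b|$ for all $a$ and $b$, which is (i). In particular, no eigenvector has a zero entry. An eigenspace of dimension at least two would contain an eigenvector vanishing at $a$, so (ii) holds.

Transferring from $a$ to another vertex and back gives $U(T)e_a=\pm e_a$ for some $T>0$. Equation~(\ref{Eqn:Entry}) with $b=a$ and $\tau=T$ shows that $T\theta\in\ZZ\pi$ for every eigenvalue $\theta$. This proves (iii).
\end{proof}

\section{Universal perfect state transfer in oriented graphs}

We bound the smallest eigenvalue gap in Section~\ref{Subsection:Gap}, and deduce the classification in Section~\ref{Subsection:Class}.

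\subsection{Smallest eigenvalue gap}
\label{Subsection:Gap}

In \cite{Woodall}, Woodall shows that a closed polygon in $\QQ^2$ with sides of length one has an even number of sides. We need the following variant of this fact.

\begin{lemma}
\label{Lem:Parity}
Let $d\in\{1,2\}$. If $\sqrt{-d}$ is a sum of $\ell$ elements of $\QQ(\sqrt{-d})$, each of modulus one, then $\ell$ is odd.
\end{lemma}
\begin{proof}
Write the $j$-th term as $(x_j+y_j\sqrt{-d})/z_j$, for integers $x_j,y_j,z_j$ with no common factor. Then
\begin{equation*}
x_j^2+dy_j^2=z_j^2.
\end{equation*}
If $x_j$ and $y_j$ were both even, then $z_j$ would be even too. If they were both odd, then $z_j^2$ would be $2$ or $3$ modulo $4$. Hence $x_j+y_j$ is odd. It follows that $z_j^2$ is $1$ or $d$ modulo $4$, so $z_j$ is odd.

Comparing real and imaginary parts gives $\sum_j x_j/z_j=0$ and $\sum_j y_j/z_j=1$, and therefore
\begin{equation*}
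\sum_{j=1}^{\ell}\frac{x_j+y_j}{z_j}=1.
\end{equation*}
After multiplying by $z_1\cdots z_\ell$, we have $\ell$ odd integers whose sum is odd. Thus $\ell$ is odd.
\end{proof}

The next lemma replaces the case analysis of \cite{ACE}.

\begin{lemma}
\label{Lem:Gap}
Suppose $X$ has universal perfect state transfer. Let $\theta_1<\cdots<\theta_n$ be its eigenvalues, and let $\sigma=\min_r(\theta_{r+1}-\theta_r)$. Then $\sigma^2\ge3$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Lem:Flat}~(iii), each $\theta_r/\sigma$ is rational. Since
\begin{equation*}
\sigma^2\sum_{r=1}^n(\theta_r/\sigma)^2=\Tr(H^2)=2m
\end{equation*}
and the sum is nonzero, $d=\sigma^2$ is rational. Also, $\ii\sigma$ is a difference of two eigenvalues of the integer matrix $A$, so it is an algebraic integer. Hence $d$ is a positive integer.

Fix a vertex $a$. For each $r$, the matrix $A+\ii\theta_rI=-\ii(H-\theta_rI)$ is singular and has entries in $\QQ(\ii\sigma)=\QQ(\sqrt{-d})$. So $\theta_r$ has an eigenvector with entries in this field. By Lemma~\ref{Lem:Flat}~(i), we may divide this vector by its $a$-entry, after which all of its entries have modulus one.

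Choose $r$ with $\theta_{r+1}-\theta_r=\sigma$, and let $u$ and $v$ be these eigenvectors for $\theta_r$ and $\theta_{r+1}$. As $u_a=v_a=1$, we have $(Au)_a=-\ii\theta_r$ and $(Av)_a=-\ii\theta_{r+1}$. Subtracting gives
\begin{equation*}
\sqrt{-d}=\ii\sigma=\sum_{b\sim a}A_{a,b}u_b+\sum_{b\sim a}(-A_{a,b}v_b),
\end{equation*}
where $b$ runs over the neighbours of $a$ in the underlying graph. The right-hand side has $2\deg(a)$ terms, each an element of $\QQ(\sqrt{-d})$ of modulus one. By Lemma~\ref{Lem:Parity}, $d$ is neither $1$ nor $2$.
\end{proof}

\subsection{Classification}
\label{Subsection:Class}

It remains to compare the gap with the number of edges. The inequality used for this is the one in \cite{ACE}; for undirected graphs, it goes back to Godsil \cite{When}. The two examples are from \cite{USTG}.

\begin{theorem}[Acuaviva et al.\ \cite{ACE}]
\label{Thm:Main}
An oriented graph on at least two vertices has universal perfect state transfer if and only if it is an orientation of $K_2$ or $K_3$.
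\end{theorem}
\begin{proof}
Suppose $X$ has universal perfect state transfer. Lemma~\ref{Lem:Gap} gives $\theta_s-\theta_r\ge\sqrt3\,(s-r)$ for $r<s$. By Equation~(\ref{Eqn:Traces}),
\begin{equation*}
2mn=n\sum_r\theta_r^2-\Big(\sum_r\theta_r\Big)^2
=\sum_{r<s}(\theta_s-\theta_r)^2
\ge3\sum_{r<s}(s-r)^2=\frac{n^2(n^2-1)}{4}.
\end{equation*}
Consequently,
\begin{equation*}
\frac{n+1}{4}\binom n2\le m\le\binom n2.
\end{equation*}
So $(n,m)$ is $(2,1)$ or $(3,3)$, and $X$ is an orientation of $K_2$ or $K_3$.

Conversely, an orientation of $K_2$ has $A^2=-I$, so $U(\pi/2)=A$ exchanges the two vertices up to sign. For an orientation of $K_3$, there is a vector $w\in\{\pm1\}^3$ such that $Ax$ is the cross product $w\times x$. Then $U(t)=e^{tA}$ is the rotation about $w$ through the angle $\sqrt3\,t$. The vectors $w_1e_1,w_2e_2,w_3e_3$ are orthonormal and sum to $w$, so a third of a turn about $w$ permutes them cyclically. Hence each vertex is sent to the other two at the times $2\pi/(3\sqrt3)$ and $4\pi/(3\sqrt3)$.
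\end{proof}

\begin{remark}
\label{Rem:Final}
\
\begin{itemize}
\item
Lemma~\ref{Lem:Parity} fails for $d=3$, since $\sqrt{-3}=e^{2\pi\ii/3}-e^{-2\pi\ii/3}$. This identity is the eigenvalue equation of the directed $3$-cycle.

\item
To show that $n\le3$, we used only that all eigenvectors are flat and that one vertex is periodic. Thus an oriented graph on four or more vertices whose eigenvectors are all flat has no periodic vertex.

\item
Transfer times are implicitly positive in \cite{ACE}, where transfer may be one-way. Some authors allow any real time. Positivity entered our proof only in Lemma~\ref{Lem:Flat}~(iii), to ensure that $T\ne0$. For real times, (iii) follows as in \cite{RST} from the Gelfond--Schneider theorem: if $\lambda\ne0$ and $\beta$, $e^{\lambda}$, $e^{\beta\lambda}$ are all algebraic, then $\beta$ is rational. Indeed, a transfer between distinct vertices has $\tau\ne0$. Choosing $v$ with algebraic entries in Equation~(\ref{Eqn:Entry}) shows that $e^{-\ii\tau\theta}$ is algebraic for every eigenvalue $\theta$. For nonzero eigenvalues $\theta$ and $\theta'$, take $\lambda=-\ii\tau\theta$ and $\beta=\theta'/\theta$. So Theorem~\ref{Thm:Main} holds under either convention.
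\end{itemize}
\end{remark}

\end{document}
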